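\documentclass[11pt]{article}
\usepackage[authoryear]{natbib}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\OP}{O_{\PP}}
\newcommand{\oP}{o_{\PP}}
\newcommand{\toP}{\to^{\PP}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\hXi}{\widehat{\Xi}}
\newcommand{\tXi}{\widetilde{\Xi}}
\newcommand{\oXi}{\Xi^{\circ}}
\newcommand{\bw}{\bar{\omega}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A short proof of the plug-in limit theorems\\ under parametric market microstructure noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
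Clinet and Potiron showed that five high-frequency estimators keep their central limit theorems when they are computed from prices cleaned of a parametric microstructure noise. We give a simpler proof. A H\"older estimate for stochastic integrals and a pathwise inequality for thresholds compare each plug-in estimator directly with its version for a continuous noiseless price, whose limit theory is then used as it stands. For the Hayashi--Yoshida estimator under endogenous sampling, we also supply an argument for a step that the original proof takes for granted.
\end{abstract}

\section{Introduction}

Most limit theorems of high-frequency econometrics concern an efficient price that nobody observes. Transaction prices contain microstructure noise, which ruins estimators such as realized volatility when every tick is used. Since \citet{roll}, one response has been to explain the noise by observable features of the trades:
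\begin{equation}\label{model}
\underbrace{Z_{t_i}}_{\text{transaction price}}=\underbrace{X_{t_i}}_{\text{efficient price}}+\underbrace{\phi(Q_i,\theta_0)}_{\text{explained noise}}.
\end{equation}
Here $Q_i$ comes from the limit order book and $\phi$ is known. \citet{lxz} and \citet{chaker} estimate $\theta_0$ with an error of order $1/n$ from about $n$ observations, subtract the fitted noise, and recover the usual limit law of realized volatility.

\citet{cp}, hereafter CP, extend this to threshold realized volatility, threshold bipower variation, the Hayashi--Yoshida estimator, functionals of volatility and volatility of volatility. Their main result consists of these five plug-in theorems. It does not follow from the size of the error alone: changing $n$ returns of order $n^{-1/2}$ by $1/n$ each can move realized volatility by $n^{-1/2}$, which is the scale of the central limit theorem. CP find the necessary cancellation separately in each example. They carry the perturbation through the proofs of a truncation lemma of \citet{jp}, of a lemma of \citet{jr}, and of the limit theorem of \citet{v15}. We know of no other proof.

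Our proof reopens none of these arguments. Its main observation is that the cancellation takes place in every window of observations at once. Over any $m$ consecutive returns, the error in the fitted noise changes the sum of squares by at most about $m^{1/2}n^{-3/2}$, because the change is essentially an increment of a single H\"older continuous stochastic integral (Lemma~\ref{window}). Jumps and thresholds are removed by a pathwise inequality (Lemma~\ref{threshold}). The theorems on realized volatility, functionals of volatility and volatility of volatility then follow from Lipschitz bounds. Bipower variation needs one further inequality for the absolute value, and we cover the whole range of thresholds stated by CP, of which their proof treats a part.

For the Hayashi--Yoshida estimator, CP treat the book variable at the next trade of the other asset as known in advance. With that convention our proof takes a paragraph. Under endogenous sampling, however, which trade comes next depends on the price, and Remark~\ref{counter} shows that this matters. We therefore add a separate argument, in Section~\ref{endog}, which dispenses with the convention. Nothing else depends on it.

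Several ideas are borrowed. Taking the parameter estimate out of a martingale sum by Taylor's formula is done in CP, who build on \citet{lxz}. Controlling a threshold through the modulus of continuity goes back to \citet{mancini}; see also \citet[Chapter 13]{jp}. Section~\ref{endog} uses the idea of \citet{pm} that the sampling scheme is locally a Markov chain, together with the binomial smoothing behind the zero-two law of \citet{os}.

Sections 2 and 3 set out the model and the estimators. Section 4 states the five theorems, Section 5 concludes, and Section 6 contains the proofs.

\section{Model}

We work on $[0,T]$ with a filtration $(\cF_t)$. The $d$-dimensional efficient price is $X=X'+J$, where
\[
X'_t=X_0+\int_0^t b'_s\,ds+\int_0^t\sigma_s\,dW_s,\qquad J_t=\int_0^t\!\!\int\delta(s,z)\,\mu(ds,dz).
\]
The processes $b'$ and $\sigma$ are locally bounded, and $c=\sigma\sigma^T$ is an It\^o semimartingale with locally bounded coefficients. The Poisson measure $\mu$ has intensity $dt\otimes\lambda(dz)$. The function $\delta$ is predictable, and locally $\|\delta(t,z)\|^r\le\gamma(z)$ for some $r\in[0,1)$ and some $\lambda$-integrable $\gamma$, with $0^0=0$. In particular $\sum_{s\le T}\|\Delta X_s\|^r<\infty$ almost surely.

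The observation times, or ticks, are stopping times $0=t_0<t_1<\cdots$ that depend on $n$, and $t_N$ is the last one in the sample. We write $\Delta_it=t_i-t_{i-1}$ and $\Delta_iA=A_{t_i}-A_{t_{i-1}}$. Sampling is regular if $\Delta_it=\Delta:=T/n$. We observe (\ref{model}) and call $Q_i$ the mark of the $i$th tick. As in CP, we assume that $\max_{i\le N}\|Q_i\|=\OP(1)$ and that
\begin{equation}\label{H}
W\text{ is a Brownian motion for the filtration }\cH_t=\cF_t\vee\sigma(Q_i:i\ge0).
\end{equation}
Finally, $\phi(q,\cdot)$ is $C^2$ near $\theta_0$, with first and second derivatives that are bounded when $q$ is bounded.\footnote{CP take $\phi$ of class $C^3$ in $\theta$ and use this boundedness throughout their proofs. If marks are given only for $i\le N$, extend the sequence by a constant.}

\section{Estimation under parametric noise}

Let $\widehat\theta$ be any estimator with
\begin{equation}\label{rate}
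N(\widehat\theta-\theta_0)=\OP(1),
\end{equation}
such as the least squares estimator of \citet{lxz}, and put $\widehat X_{t_i}=Z_{t_i}-\phi(Q_i,\widehat\theta)$. Each example has a target $\Xi$ and three versions of one estimator:
\[
\tXi\ \text{ computed from }X,\qquad \hXi\ \text{ computed from }\widehat X,\qquad \oXi\ \text{ computed from $X'$ with no threshold}.
\]
The same superscripts are used for auxiliary statistics.

Each theorem below has two assertions. The first says that $\hXi-\oXi$ is negligible. Since $\widehat\theta=\theta_0$ and $J=0$ are allowed, the same then holds for $\tXi$ and for the threshold estimator computed from $X'$. This gives all the equivalences stated by CP.

The second assertion is the central limit theorem. It follows at once from the first and from a published theorem on $\oXi$, which we recall in each case. Only this step uses the hypotheses of the recalled theorem. CP need those hypotheses too, since they take their limit laws from the same results or from extensions of them. Throughout, $B$ is a Brownian motion independent of the underlying $\sigma$-field, and $\alpha_0>0$ is a constant.

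\section{Applications of the method}

\subsection{Threshold realized volatility}

Let $d=1$ and $\Xi=\int_0^T\sigma_s^2\,ds$. The ticks may be endogenous. We suppose that $n\Delta_it$ and its inverse are $\OP(1)$ uniformly in $i\le N$, and that $T-t_N=\OP(1/n)$. The estimator is
\[
\tXi=\sum_{i=1}^N(\Delta_iX)^2\ind{|\Delta_iX|\le w_i},\qquad w_i=\alpha_0(\Delta_it)^{\bw},\qquad \frac1{2(2-r)}<\bw<\frac12.
\]
For the limit law, assume that $\inf_t\sigma_t>0$ and that $W$, $b'$, $\sigma$ and the ticks are adapted to a subfiltration generated by finitely many Brownian motions. Assume also that, for each $t$,
\[
n\sum_{t_i\le t}(\Delta_iX')^4\toP\int_0^t\widetilde u_s\sigma_s^4\,ds,\qquad n^{1/2}\sum_{t_i\le t}(\Delta_iX')^3\toP\int_0^t\widetilde v_s\sigma_s^3\,ds,
\]
with $\widetilde u\sigma^4$, $\widetilde v\sigma^3$ and $\widetilde v^2\sigma^4$ integrable. Then Theorem 1 of \citet{lmrzz} states that, stably in law,\footnote{Stable convergence relative to the subfiltration extends to the whole $\sigma$-field by conditioning.}
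\[
n^{1/2}(\oXi-\Xi)\to\Lambda:=\frac23\int_0^T\widetilde v_s\sigma_s\,dX'_s+\int_0^T\Big(\frac23\widetilde u_s-\frac49\widetilde v_s^2\Big)^{1/2}\sigma_s^2\,dB_s.
\]

\begin{theorem}\label{RV}
We have $n^{1/2}(\hXi-\oXi)\toP0$. Under the conditions just listed, and if $N/n\toP F$, both $N^{1/2}(\tXi-\Xi)$ and $N^{1/2}(\hXi-\Xi)$ converge stably in law to $\sqrt F\,\Lambda$.
\end{theorem}

\subsection{Threshold bipower variation}

The target is the same and sampling is regular. With $w=\alpha_0\Delta^{\bw}$ and any $\bw\in(0,1/2)$, let
\[
\tXi=\frac\pi2\sum_{i=2}^n|\Delta_iX|\ind{|\Delta_iX|\le w}\,|\Delta_{i-1}X|\ind{|\Delta_{i-1}X|\le w}.
\]
If $\sigma$ is a nonvanishing It\^o semimartingale, in the sense of assumptions (H1) and (H2) of \citet{bgjs}, their Theorem 2 gives the stable convergence
\begin{equation}\label{BVlim}
n^{1/2}(\oXi-\Xi)\to\sqrt{(\pi^2/4+\pi-3)T}\int_0^T\sigma_s^2\,dB_s.
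\end{equation}
CP use the extension to jumps by \citet{v10}, in which $\sigma$ is likewise a positive It\^o semimartingale.

\begin{theorem}\label{BV}
We have $n^{1/2}(\hXi-\oXi)\toP0$, whether or not $\sigma$ vanishes. Under the conditions for (\ref{BVlim}), that convergence holds with $\hXi$ in place of $\oXi$.
\end{theorem}

\subsection{Hayashi--Yoshida estimator}

Now $d=2$, $J=0$ and $\Xi=\int_0^Tc_s^{12}\,ds$. Each asset $k=1,2$ has its own marks, parameter and ticks. Given a tick size $\alpha\to0$, the ticks are
\[
t_i^{(k)}=\inf\Big\{t>t_{i-1}^{(k)}:\ Y_t^{(k)}-Y^{(k)}_{t_{i-1}^{(k)}}\notin\big[\alpha d_t^{(k)}(t-t_{i-1}^{(k)}),\ \alpha u_t^{(k)}(t-t_{i-1}^{(k)})\big]\Big\},
\]
and $N^{(k)}$ of them lie in $(0,T)$. The estimator of \citet{hy} is
\[
\tXi=\oXi=\sum_{i\le N^{(1)},\,j\le N^{(2)}}\Delta_iX^{(1)}\Delta_jX^{(2)}\,\ind{[t_{i-1}^{(1)},t_i^{(1)})\cap[t_{j-1}^{(2)},t_j^{(2)})\ne\emptyset}.
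\]
Like CP, we adopt assumptions (A1)--(A4) of \citet{pm}:
\begin{itemize}
\item $(X,Y)$ is an It\^o process with locally bounded drift and continuous volatility matrix. This matrix is nondegenerate once any $Y^{(k)}$ equal to $X^{(k)}$ is deleted.
\item The correlation of $Y^{(1)}$ and $Y^{(2)}$ stays away from $\pm1$.
\item The barriers $-d^{(k)}_t(s)$ and $u^{(k)}_t(s)$ are adapted and lie in a fixed interval $[g^-,g^+]\subset(0,\infty)$. They have bounded derivatives in $s$, are constant for large $s$, and are uniformly H\"older in $t$ with an exponent above $1/2$.
\item The filtration is generated by finitely many Brownian motions.
\end{itemize}
Their Theorem 1 states that, with $AB$ and $AV$ defined in their Section 4.3, stably in law,
\begin{equation}\label{HYlim}
\alpha^{-1}(\oXi-\Xi)\to AB+\int_0^TAV_s^{1/2}\,dB_s.
\end{equation}

Let $j(i)=\min\{j:t_j^{(2)}\ge t_i^{(1)}\}$. Condition (\ref{H}) can be understood in two ways in this example.
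\begin{itemize}
\item[(a)] The marks included in $\cH_0$ comprise the variables $Q^{(2)}_{j(i)}$ and their analogues with the assets exchanged. This is how CP use the condition.
\item[(b)] Only the two sequences of marks are included, and $W$ is the four-dimensional Brownian motion that drives $(X,Y)$.
\end{itemize}

\begin{theorem}\label{HY}
Under either (a) or (b), $\alpha^{-1}(\hXi-\oXi)\toP0$, and (\ref{HYlim}) holds with $\hXi$ in place of $\oXi$.
\end{theorem}

\begin{remark}\label{counter}
Without (a), it is not enough to have about $\alpha^{-2}$ stopping times as ticks. Let $X^{(1)}$ be a Brownian motion, observed without noise each time it has moved by $2\alpha$. For asset 2 take $\phi(q,\theta)=q\theta$, $Q_j=(-1)^j$ and $\widehat\theta=\theta_0-\alpha^2$. Let asset 2 tick whenever the running increment of $X^{(1)}$ reaches $\pm\alpha$ with the sign opposite to the next mark. Then $Q_{j(i)}=\sgn\Delta_iX^{(1)}$, and (\ref{cross}) below gives $\alpha^{-1}(\hXi-\oXi)=2\alpha^2N^{(1)}+\oP(1)\toP T/2$.
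\end{remark}

\subsection{Functionals of volatility}\label{secG}

Sampling is regular, $d$ is arbitrary, and $\Xi=\int_0^Tg(c_s)\,ds$. The function $g$ is $C^3$ on the nonnegative symmetric matrices, and $\|\partial^jg(x)\|\le C(1+\|x\|^{p-j})$ for $j=0,\dots,3$ and some $p\ge3$. Choose integers $k$ and a threshold $w=\alpha_0\Delta^{\bw}$ such that
\[
k^2\Delta\to0,\qquad k^3\Delta\to\infty,\qquad \frac{2p-1}{2(2p-r)}\le\bw<\frac12.
\]
The estimator of \citet{jr} is $\tXi=\Delta\sum_{i=1}^{n-k+1}g_n(\widetilde c_i)$, where
\begin{align*}
\widetilde c_i&=\frac1{k\Delta}\sum_{j=i}^{i+k-1}\Delta_jX\,\Delta_jX^T\,\ind{\|\Delta_jX\|\le w},\\
g_n(x)&=g(x)-\frac1{2k}\sum_{j,q,l,m}\partial^2_{jq,lm}g(x)\,(x^{jl}x^{qm}+x^{jm}x^{ql}).
\end{align*}
Put $\bar h(x)=\sum_{j,q,l,m}\partial_{jq}g(x)\partial_{lm}g(x)(x^{jl}x^{qm}+x^{jm}x^{ql})$. When $b'$ is c\`adl\`ag or c\`agl\`ad, the continuous case of their Theorem 3.2 gives the stable convergence
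\begin{equation}\label{Glim}
n^{1/2}(\oXi-\Xi)\to\int_0^T\sqrt{T\bar h(c_s)}\,dB_s.
\end{equation}

\begin{theorem}\label{G}
We have $n^{1/2}(\hXi-\oXi)\toP0$. Under the conditions for (\ref{Glim}), that convergence holds with $\hXi$ in place of $\oXi$.
\end{theorem}

\subsection{Volatility of volatility}

Sampling is regular, $d=1$, and both $X$ and $c$ are continuous. The target is $\Xi=\int_0^T\widetilde\sigma_s^2\,ds$, where $d\langle c\rangle_s=\widetilde\sigma_s^2\,ds$. The normalization of the estimator presupposes $T=1$, to which other horizons reduce by rescaling time. With $k=k_0n^{1/2}+o(n^{1/4})$ and $k_0>0$, let
\[
\widetilde c_i=\frac nk\sum_{j=1}^k(\Delta_{i+j}X)^2,\qquad \widetilde q_i=\frac{n^2}{3k}\sum_{j=1}^k(\Delta_{i+j}X)^4,\qquad \widetilde\tau_i=\frac3{2k}(\widetilde c_{i+k}-\widetilde c_i)^2-\frac6{k^2}\widetilde q_i,
\]
and $\tXi=\oXi=\sum_{i=0}^{n-2k}\widetilde\tau_i$.

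Assumption 2.1 of \citet{v15} asks that $c$ be positive and that the drifts of $X$ and $c$ be left continuous. It also asks that the squared loadings of $c$ on $W$ and on an independent Brownian motion be It\^o processes with locally bounded drift and left continuous diffusion coefficients, each positive or identically zero. His Theorem 2.6 then gives the stable convergence
\begin{equation}\label{Vlim}
\sqrt{n/k}\,(\oXi-\Xi)\to\int_0^1\Big(\frac{48}{k_0^4}\sigma_s^8+\frac{12}{k_0^2}\sigma_s^4\widetilde\sigma_s^2+\frac{151}{70}\widetilde\sigma_s^4\Big)^{1/2}dB_s.
\end{equation}

\begin{theorem}\label{VV}
For every $\epsilon>0$ we have $\hXi-\oXi=\OP(n^{-1/2+\epsilon})$. Under the conditions for (\ref{Vlim}), that convergence holds with $\hXi$ in place of $\oXi$.
\end{theorem}

The same estimates give feasible versions of the three theorems with regular sampling.

\begin{corollary}\label{stud}
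The asymptotic variances in Theorems \ref{BV}, \ref{G} and \ref{VV} are consistently estimated by, respectively:
\begin{enumerate}
\item[(i)] $(\pi^2/4+\pi-3)T$ times the plug-in estimator of Section \ref{secG} with $g(x)=x^2$;
\item[(ii)] $T\Delta\sum_i\bar h(\widehat c_i)$;
\item[(iii)] $\displaystyle\frac n{k^2}\sum_i\Big\{\frac{453}{280}(\widehat c_{i+k}-\widehat c_i)^4-\frac{486}{35}\widehat\tau_i\widehat q_i-\frac{1038}{35k^2}\widehat q_i^{\,2}\Big\}$.
\end{enumerate}
Hence the studentized errors are asymptotically standard normal where the variance is positive.
\end{corollary}

Theorems \ref{RV} and \ref{HY} can likewise be studentized with any consistent estimators of the bias and variance. We do not revisit the corollaries in which CP propose particular block estimators for that purpose.

\section{Conclusion}

The plug-in theorems can be separated from the limit theory that they extend. For statistics built from local sums of squared returns, one uniform estimate and a Lipschitz bound suffice. The only example that calls for a finer study of the sampling scheme is the one in which ticks are both asynchronous and endogenous.

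\section{Proofs}

\subsection{Preliminaries}

By Section 3, only the first assertion of each theorem needs proof. These are statements in probability. By the usual localization \citep[Section 4.4.1]{jp}, we may suppose that $b'$, $\sigma$ and the coefficients of $c$ are bounded, and that $\|\delta\|^r\le\gamma$. In every example both $N/n$ and $n/N$ are $\OP(1)$; for Theorem \ref{HY} this is checked below.

We work on the event $\{\max_{i\le N}\|Q_i\|\le K\}$, whose probability is as close to one as we wish. The matrices $a_i=\partial_\theta\phi(Q_i,\theta_0)\ind{\|Q_i\|\le K}$ are bounded and $\cH_0$-measurable. By (\ref{rate}) and Taylor's formula, uniformly in $i\le N$,
\begin{equation}\label{taylor}
e_i:=\widehat X_{t_i}-X_{t_i}=a_i(\theta_0-\widehat\theta)+\OP(n^{-2})=\OP(n^{-1}).
\end{equation}
Put $\psi_j=e_j-e_{j-1}$, $x_j=\Delta_jX'$ and $y_j=x_j+\psi_j$, so that $\Delta_j\widehat X=y_j+\Delta_jJ$.

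We write $U\prec u$ if $\|U\|/u=\OP(n^\epsilon)$ for every $\epsilon>0$. When $U$ depends on an index or a set of indices, the bound is required of the maximum. This is a weak form of the notation of \citet{eky}.

\begin{lemma}\label{holder}
Let $H^n$ be real $\cH$-predictable processes with $\sup_{n,s}\EE|H^n_s|^q<\infty$ for all $q$. For every $\epsilon\in(0,1/2)$,
\[
\sup_{0\le s<t\le T}(t-s)^{-1/2+\epsilon}\Big\|\int_s^tH^n_u\,dX'_u\Big\|=\OP(1).
\]
\end{lemma}

\begin{proof}
By (\ref{H}) and the Burkholder--Davis--Gundy and Jensen inequalities, the integral has $q$th moment at most $C_q(t-s)^{q/2}$ for $q\ge2$, uniformly in $n$. Kolmogorov's criterion \citep[Theorem I.2.1]{ry}, with $q>1/\epsilon$, bounds the $q$th moment of the supremum uniformly in $n$.
\end{proof}

A window is a set $I$ of consecutive indices in $\{1,\dots,N\}$. We identify it with the time interval that it spans and write $m$ for its cardinality.

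\begin{lemma}\label{window}
If $\max_j\Delta_jt=\OP(1/n)$, then $x_j\prec n^{-1/2}$, $y_j\prec n^{-1/2}$ and, uniformly over all windows,
\begin{equation}\label{key}
\sum_{j\in I}(y_jy_j^T-x_jx_j^T)\prec m^{1/2}n^{-3/2}.
\end{equation}
Under regular sampling we also have
\begin{equation}\label{spot}
\sum_{j\in I}x_jx_j^T-\int_Ic_s\,ds\prec m^{1/2}n^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Windows have duration $\OP(m/n)$, so Lemma \ref{holder} gives $\int_IH^n\,dX'\prec(m/n)^{1/2}$. Taking $H^n=1$ bounds $x_j$, and hence $y_j$.

Next let $H^n$ be an entry of $a_j-a_{j-1}$ on $(t_{j-1},t_j]$. By (\ref{taylor}),
\[
\sum_{j\in I}\psi_jx_j^T\prec n^{-1}(m/n)^{1/2}+mn^{-5/2},\qquad \sum_{j\in I}\psi_j\psi_j^T\prec mn^{-2}.
\]
As $m\le N=\OP(n)$, this proves (\ref{key}). For (\ref{spot}), use It\^o's formula and let $H^n_s$ be an entry of $n^{1/2}(X'_s-X'_{t_{j-1}})$ on $(t_{j-1},t_j]$.
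\end{proof}

In each example with thresholds $w_j$, both $n^{\bw}w_j$ and its inverse are uniformly $\OP(1)$, and $0<\bw<1/2$. Define
\[
\chi_j=1\wedge\big(\|\Delta_jJ\|/w_j\big),\qquad L=\sum_{j\le N}\chi_j.
\]

\begin{lemma}\label{threshold}
Let $f(x)=\|x\|$ and $q=1$, or $f(x)=xx^T$ and $q=2$. With probability tending to one, for all $j\le N$,
\[
\big\|f(\Delta_j\widehat X)\ind{\|\Delta_j\widehat X\|\le w_j}-f(y_j)\big\|\le Cw_j^q\chi_j.
\]
Moreover $L=\OP(n^{r\bw})$, and $L=\oP(n^{r\bw})$ if $r>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{window} we may suppose that $\|y_j\|\le w_j/2$ for all $j$. If $\|\Delta_jJ\|\le w_j/2$, the indicator equals one, and $f$ is $Cw_j^{q-1}$-Lipschitz on the ball of radius $w_j$. Otherwise $\chi_j\ge1/2$ and both terms have norm at most $Cw_j^q$.

Let $w=\min_jw_j$. The function $1\wedge u$ is subadditive and at most $1\wedge u^r$, so
\[
w^rL\le\sum_{s\le T}w^r\wedge\|\Delta X_s\|^r.
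\]
The right side is bounded by a finite sum that does not depend on $n$. If $r>0$, it tends to zero with $w$ by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{RV}}

By Lemma \ref{threshold}, $\hXi-\sum_jy_j^2=\OP(n^{-(2-r)\bw})=\oP(n^{-1/2})$. By (\ref{key}) with $m=N$, $\sum_jy_j^2-\oXi\prec n^{-1}$. \qed

\subsection{Proof of Theorem \ref{BV}}

By Lemma \ref{threshold},
\[
\Big|\hXi-\frac\pi2\sum_i|y_iy_{i-1}|\Big|\le CwL\max_j|y_j|+Cw^2\sum_i\chi_i\chi_{i-1}.
\]
The first term is $\prec n^{-1/2-(1-r)\bw}$. The second has mean $O(1/n)$, because $\EE[w\chi_i\mid\cF_{t_{i-1}}]\le w^{1-r}\Delta\int\gamma\,d\lambda$.

Let $\eta_i=|y_i|-|x_i|$, so that $|\eta_i|\le|\psi_i|$, and let $\bar x_j=x_j/\sqrt\Delta$. Expand $|y_iy_{i-1}|-|x_ix_{i-1}|$ and discard the products $\eta_i\eta_{i-1}$ and the two end terms, which total $\OP(1/n)$. It remains to prove that
\begin{equation}\label{BVgoal}
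\sum_{i=2}^{n-1}\eta_i\big(|\bar x_{i-1}|+|\bar x_{i+1}|\big)\toP0.
\end{equation}
After changing the sign of $dW$ where $\sigma<0$, we may take $\sigma=\sqrt c$, which is c\`adl\`ag. Put
\[
U_j=\frac{\Delta_jW}{\sqrt\Delta},\quad s_i=\sigma_{t_{i-2}},\quad V_i=|U_{i-1}|+|U_{i+1}|,\quad R_i=\frac{|\psi_i|}{\sqrt\Delta}+\sum_{j=i-1}^{i+1}|\bar x_j-s_iU_j|.
\]
It\^o's isometry and bounded convergence give $n^{-1}\sum_iR_i^2\toP0$.

If $s_i|U_i|>R_i$, then $x_i$ and $y_i$ have the sign of $U_i$, so $\eta_i=\psi_i\sgn U_i$. If not, then for any $\epsilon>0$ either $|U_i|\le\epsilon$ or $s_i\le R_i/\epsilon$. Hence the $i$th term of (\ref{BVgoal}) differs from $\psi_is_iV_i\sgn U_i$ by at most
\[
C|\psi_i|\big(R_i+V_iR_i/\epsilon+V_i\ind{|U_i|\le\epsilon}\big).
\]
We have $\max_i|\psi_i|=\OP(1/n)$ and $\EE V_i\ind{|U_i|\le\epsilon}\le C\epsilon$. Using the Cauchy--Schwarz inequality, and letting $n\to\infty$ and then $\epsilon\to0$, we see that these errors sum to $\oP(1)$.

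Finally, $(a_i-a_{i-1})s_iV_i\sgn U_i$ is bounded in $L^2$, $\cH_{t_{i+1}}$-measurable and centered given $\cH_{t_{i-2}}$. These variables are uncorrelated at lags of three or more, so their sum is $\OP(n^{1/2})$. By (\ref{taylor}), $\sum_i\psi_is_iV_i\sgn U_i=\OP(n^{-1/2})$. \qed

\subsection{Proof of Theorem \ref{HY} under (a)}\label{HYa}

Put $n=\alpha^{-2}$. The process $Y^{(k)}$ is constant on no interval and oscillates by at most $2\alpha g^+$ between ticks, so the mesh of the ticks tends to zero. Thus $\sum_i(\Delta_iY^{(k)})^2\toP\langle Y^{(k)}\rangle_T\in(0,\infty)$. Each term lies between $(\alpha g^-)^2$ and $(\alpha g^+)^2$, so $N^{(k)}$ is of exact order $n$ in probability.

At most $N^{(1)}+N^{(2)}$ pairs of intervals overlap, so the products $\psi_i^{(1)}\psi_j^{(2)}$ contribute $\OP(1/n)$ to $\hXi-\oXi$. The two cross terms are symmetric, and we treat one. Let $j_-(i)=\max\{j:t_j^{(2)}\le t_{i-1}^{(1)}\}$. The $i$th interval of asset 1 meets the $j$th interval of asset 2 exactly when $j_-(i)<j\le j(i)$. The sum over $j$ therefore telescopes. Omitting the superscript 2 on $e$, $a$ and $\theta$, we find that the cross term is
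\begin{equation}\label{cross}
\sum_{i\le N^{(1)}}\Delta_iX^{(1)}\big(e_{j(i)\wedge N^{(2)}}-e_{j_-(i)}\big)=\sum_{i\le N^{(1)}}\Delta_iX^{(1)}\big(a_{j(i)}-a_{j_-(i)}\big)(\theta_0-\widehat\theta)+\OP(1/n).
\end{equation}
Here we used (\ref{taylor}), and the fact that removing the cap $N^{(2)}$ changes the sum on the right only by $a_{N^{(2)}+1}-a_{N^{(2)}}$ times one increment of $X^{(1)}$.

Since $a_{j_-(i)}$ is $\cH_{t^{(1)}_{i-1}}$-measurable, Lemma \ref{holder} gives $\sum_i\Delta_iX^{(1)}a_{j_-(i)}=\OP(1)$. So the theorem follows once
\begin{equation}\label{HYgoal}
\alpha\sum_{i\le N^{(1)}}\Delta_iX^{(1)}a_{j(i)}\toP0.
\end{equation}
Under (a), Lemma \ref{holder} shows that this sum is $\OP(1)$ as well. \qed

\subsection{Proof of Theorem \ref{G}}

By (\ref{spot}), $\max_i\|c_i^\circ\|=\OP(1)$. By (\ref{key}) and Lemma \ref{threshold}, with probability tending to one,
\[
\|\widehat c_i-c_i^\circ\|\le\epsilon_n+d_i,\qquad \epsilon_n\prec(nk)^{-1/2},\qquad d_i=\frac{Cw^2}{k\Delta}\sum_{j=i}^{i+k-1}\chi_j.
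\]
As $k^3\Delta\to\infty$, we have $\epsilon_n=\oP(n^{-1/2})$. The condition on $\bw$ implies $(2-r)\bw>1/2$, since $(2p-1)(2-r)-(2p-r)=2(p-1)(1-r)>0$. Thus $\Delta\sum_id_i\le Cw^2L=\oP(n^{-1/2})$.

Also $\max_id_i\le Cnw^2(1\wedge L/k)$. Hence, for $q>1$,
\[
\Delta\sum_id_i^q\le Cn^{q-1}w^{2q}L\,(1\wedge L/k)^{q-1}=\oP\big(n^{q-1-(2q-r)\bw}\big).
\]
The last step uses $L=\oP(n^{r\bw})$ if $r>0$, and $L=\OP(1)$ with $k\to\infty$ if $r=0$.

If $\|\partial G(x)\|\le C(1+\|x\|^{q-1})$, then $|G(x+y)-G(x)|\le C(1+\|x\|^{q-1})(\|y\|+\|y\|^q)$. Therefore
\begin{equation}\label{lip}
\Delta\sum_i|G(\widehat c_i)-G(c_i^\circ)|=\oP(n^{-1/2})+\oP\big(n^{q-1-(2q-r)\bw}\big).
\end{equation}
This applies to $G=g_n$ with $q=p$ and a constant independent of $n$, and $p-1-(2p-r)\bw\le-1/2$. \qed

\subsection{Proof of Theorem \ref{VV} and Corollary \ref{stud}}

Here $k$ is of order $n^{1/2}$, and $c$ is H\"older continuous of every order below $1/2$. Lemma \ref{window} gives
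\[
c^\circ_{i+k}-c^\circ_i\prec n^{-1/4},\qquad \widehat c_i-c_i^\circ\prec n^{-3/4},\qquad q_i^\circ\prec1,\qquad \widehat q_i-q_i^\circ\prec n^{-1/2},
\]
the last because $y_j^4-x_j^4\prec n^{-5/2}$. Hence $\widehat\tau_i-\tau_i^\circ\prec n^{-3/2}$, and summing over $i$ proves the theorem.

The same bounds, with $\tau_i^\circ\prec n^{-1}$, show that statistic (iii) differs from its noiseless version by $\prec n^{-1/2}$. The noiseless version is consistent by Theorem 2.9(b) of \citet{v15}.

For (i) and (ii), note that $\Delta\sum_iG(c_i^\circ)\toP\int_0^TG(c_s)\,ds$ for every continuous $G$, by (\ref{spot}) and bounded convergence. Then (i) follows from the first assertion of Theorem \ref{G}. Part (ii) follows from (\ref{lip}) with $G=\bar h$ and $q=2p$, because $(4p-r)\bw\ge2p-1$. \qed

\subsection{Proof of Theorem \ref{HY} under (b)}\label{endog}

By Section \ref{HYa}, we have to prove (\ref{HYgoal}). Arguing entry by entry, we may take the $a_j$ to be real. We first treat constant coefficients.

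\begin{lemma}\label{frozen}
Let $(X^{(1)},Y)$ be a driftless Brownian motion such that $Y$ has an invertible covariance matrix. Let $\alpha=1$ and let the barriers be constant. Start at a tick of asset 1, when $Y^{(2)}$ has moved by $z\in[d^{(2)},u^{(2)}]$ since its own last tick. Let $x_i=\Delta_iX^{(1)}$, and let $j_i$ count the ticks of asset 2 from the start until the $i$th tick of asset 1. Then, for every bounded nonrandom sequence $(a_j)$,
\[
\frac1m\sum_{i=1}^mx_ia_{j_i}\to0\quad\text{in }L^2.
\]
\end{lemma}

\begin{proof}
Let $D^{(k)}$ be the displacement of $Y^{(k)}$ since the last tick of asset $k$. The pair $D$ is a planar Brownian motion in a rectangle, and a coordinate is reset to zero when it reaches a side. Corners are almost surely never hit. Let $z_i$ be the value of $D^{(2)}$ at the $i$th tick of asset 1. Then $(z_i,j_i)$ is a Markov chain. Its transition operator $P$ commutes with the shift $Sf(z,j)=f(z,j+1)$.

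There is $\epsilon>0$ such that, with probability at least $\epsilon$, $Y^{(2)}$ rises by $4g^+$ before $Y^{(1)}$ moves by $g^-/2$, and likewise with the roles exchanged. The first event forces two ticks of asset 2 before the next tick of asset 1, with $|D^{(1)}|\le g^-/2$ at both. The second event, used after each tick of asset 2, gives $\PP_z(j_1>h)\le(1-\epsilon)^h$.

Let $\pi_x$ be the law of $D^{(2)}$ when $D$, started at $(x,0)$, first reaches the boundary, restricted to the event that asset 1 ticks at that time. We have $\pi_0\ne0$. After a linear change of variables, exit probabilities are harmonic functions of the starting point. So Harnack's inequality gives $\pi_x\ge\epsilon'\pi_0$ for $|x|\le g^-/2$, with $\epsilon'>0$. By the Markov property at the first and at the second tick of asset 2,
\[
\PP_z(z_1\in\cdot\,,\ j_1=h)\ge\epsilon\epsilon'\pi_0\qquad\text{for $h=1,2$ and all $z$.}
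\]
Consequently $P=\beta\frac{I+S}2P_1+(1-\beta)P_2$, where $\beta\in(0,1)$ and $P_1,P_2$ are Markov operators that commute with $S$. Expand $P^l$, and let $\nu$ be binomial with parameters $l$ and $\beta$. In the operator norm on bounded functions,
\begin{equation}\label{zerotwo}
\|P^l(S-I)\|\le\EE\Big\|(S-I)\Big(\frac{I+S}2\Big)^\nu\Big\|\le\EE\Big[2^{1-\nu}\binom\nu{\lfloor\nu/2\rfloor}\Big]\to0\quad\text{as }l\to\infty.
\end{equation}

The $x_i$ are centered and square integrable, with a common law that does not depend on $z$. Hence $G(z,j)=\EE_z\big[x_1\sum_{0\le h<j_1}a_{j+h}\big]$ is bounded, and
\[
(S-I)G(z,j)=\EE_z[x_1(a_{j+j_1}-a_j)]=\EE_z[x_1a_{j+j_1}].
\]
Given the past at the $i$th tick, the mean of $x_{i+l+1}a_{j_{i+l+1}}$ is therefore $P^l(S-I)G(z_i,j_i)$. By (\ref{zerotwo}), $\EE[x_ia_{j_i}\,x_{i'}a_{j_{i'}}]\to0$ uniformly as $i'-i\to\infty$, which proves the lemma.
\end{proof}

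We return to the general model and write $t_i=t_i^{(1)}$. Stop the coefficients and the barriers, at time $T$ at the latest, and continue the model on $[0,\infty)$. We may then suppose that the drift and the volatility matrix $\Sigma$ of $(X,Y)$ are bounded, that $\Sigma$ has uniformly continuous paths, and that the covariance of $Y$ is uniformly elliptic.

It\^o's formula for $(Y^{(1)}_t-Y^{(1)}_{t_{i-1}})^2$ gives $\EE\Delta_it\le C\alpha^2$ for small $\alpha$. So, uniformly in $i$, the variable $\zeta_i=\alpha^{-1}\Delta_iX^{(1)}a_{j(i)}$ is the sum of a term bounded in $L^2$ and a term of order $\alpha$ in $L^1$.

Fix $K'$, let $M=\lceil K'\alpha^{-2}\rceil$, and let $\iota$ be uniform on $\{0,\dots,M-1\}$ and independent of everything else. For fixed $m$, replacing each $\zeta_i$ by a moving average of $m$ terms changes their sum by at most $2m\max_{i\le M+m}|\zeta_i|$. This maximum has mean $O(\alpha^{-1})$. Thus
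\begin{equation}\label{blocks}
\EE\Big[\alpha^2\Big|\sum_{i\le N^{(1)}}\zeta_i\Big|\ind{N^{(1)}\le M}\Big]\le\alpha^2M\;\EE\Big|\frac1m\sum_{l=1}^m\zeta_{\iota+l}\Big|+O(m\alpha).
\end{equation}

We now zoom in at the time $\tau=t_\iota$, which has bounded mean. Let $j_0$ be the index of the first tick of asset 2 after $\tau$. Let $\Pi_\alpha$ consist of $\Sigma_\tau$, the four barrier values $d^{(k)}_\tau(0)$ and $u^{(k)}_\tau(0)$, the displacement of $Y^{(2)}/\alpha$ at $\tau$ since its last tick, and the sequence $(a_{j_0+h})_{h\ge0}$. Then $\Pi_\alpha$ ranges over a compact set. By (b), it is independent of the Brownian motion $W^\alpha_s=(W_{\tau+\alpha^2s}-W_\tau)/\alpha$. Uniformly for bounded $s$,
\[
\alpha^{-1}\big((X,Y)_{\tau+\alpha^2s}-(X,Y)_\tau\big)=\Sigma_\tau W^\alpha_s+\oP(1).
\]
Since the mesh tends to zero, the barriers in force over the same period are within $\oP(1)$ of those in $\Pi_\alpha$.

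Every sequence $\alpha\to0$ has a subsequence along which $\Pi_\alpha$ converges in law to some $\Pi$. Given $\Pi$, the limiting model is that of Lemma \ref{frozen}. In it, almost surely, a barrier is crossed as soon as it is touched, and the two assets never tick at the same positive time. So $(x_l,j_l)_{l\le m}$ is almost surely continuous as a function of the path, the barrier paths and the initial displacement.

By the continuous mapping theorem and uniform integrability, the expectation on the right of (\ref{blocks}) converges along the subsequence to $\EE|m^{-1}\sum_{l\le m}x_la_{j_l}|$, computed in the limiting model. This tends to zero as $m\to\infty$, by Lemma \ref{frozen} applied given $\Pi$ and dominated convergence. Hence the left side of (\ref{blocks}) tends to zero. Since $K'$ is arbitrary and $N^{(1)}=\OP(\alpha^{-2})$, (\ref{HYgoal}) follows. \qed

\end{document}
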